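\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Ham}{{\mathcal H}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\bS}{{\mathbf S}}

\title{Ordering of energy levels for long-range Heisenberg chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider an open ferromagnetic Heisenberg chain, of any length and with any spins,
whose couplings are a convex decreasing function of distance, such as a power law.
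We prove that the lowest energy at total spin $S$ is strictly decreasing in $S$.
This ordering was conjectured by Nachtergaele, Spitzer and Starr; it was known for
nearest-neighbour chains, and it can fail on rings. More generally, for these
couplings the least eigenvalue of the interchange Laplacian on a two-row Specht
module is at most its least eigenvalue on any Specht module lower in the dominance
order. For block shuffles on intervals we obtain the whole dominance order, and hence
Caputo's spectral gap conjecture for interval hypergraphs.
\end{abstract}

\maketitle

\section{Introduction}

A {\it ferromagnetic Heisenberg model} consists of spins
$s_1,\ldots,s_L\in\{\frac12,1,\frac32,\ldots\}$, where $L\geq2$, together with
{\it couplings} $J_{ij}\geq0$ for $1\leq i<j\leq L$. Its Hamiltonian is the operator
\begin{equation}\label{eq:ham}
\Ham=\sum_{i<j}J_{ij}\,(s_is_j-\bS_i\cdot\bS_j)
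\end{equation}
on $\bigotimes_i\C^{2s_i+1}$, where $\bS_i$ is the vector of spin matrices of the
$i$-th factor. We call $J$ {\it connected} if the pairs $\{i,j\}$ with $J_{ij}>0$ are
the edges of a connected graph on $\{1,\ldots,L\}$. Since $\Ham$ commutes with
$SU(2)$, it has a least eigenvalue $E(S)$ on the vectors of each total spin $S$. The
model has {\it ferromagnetic ordering of energy levels} if $E(S)<E(S-1)$ whenever both
total spins occur.

Nachtergaele, Spitzer and Starr conjectured that this ordering always holds
(\cite{NSS}, \cite[Conjecture 1]{NS2}), as a counterpart to the Lieb--Mattis theorem
for bipartite antiferromagnets \cite{LM2}. It is a theorem for open chains with
nearest-neighbour couplings \cite{NSS,NS1}, and \cite{NNS} treats more general
nearest-neighbour interactions. On the other hand, Spitzer, Starr and Tran \cite{SST}
showed that it fails for a ring of six spins, so the problem is to decide which models
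have the property. There are asymptotic results for large boxes with $S$ near its
maximum \cite{NSS2}. For long-range chains, such as those with
$J_{ij}=|i-j|^{-\alpha}$, the problem has to our knowledge remained open.

The question belongs to the representation theory of the symmetric group $S_n$. Let
$V^\sigma$ be the irreducible $\R S_n$-module indexed by a partition $\sigma$ of $n$.
Call $H\in\R S_n$ {\it self-adjoint} if $w$ and $w^{-1}$ always have the same
coefficient in $H$, and in that case let $\lambda(H,\sigma)$ be the least eigenvalue
of $H$ on $V^\sigma$. If $L=n$ and every $s_i$ is $\frac12$, then Schur--Weyl duality
gives
$$
2E(n/2-k)=\lambda(\Delta_J,(n-k,k)),\qquad\text{where}\quad
\Delta_J=\sum_{i<j}J_{ij}\bigl(1-(i\,j)\bigr).
$$
The element $\Delta_J$ is the Laplacian of the interchange process. One may ask more
generally whether
\begin{equation}\label{eq:order}
\lambda(\Delta_J,\sigma)\leq\lambda(\Delta_J,\tau)
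\end{equation}
whenever $\sigma\trianglerighteq\tau$ in the dominance order. For $\sigma=(n-1,1)$
this holds for every $J$; it is Aldous' spectral gap conjecture, proved by Caputo,
Liggett and Richthammer \cite{CLR}. For nearest-neighbour chains it holds for every
$\sigma$; this is a form of the pouring principle of Lieb and Mattis \cite{LM1}, and
it follows from Hakobyan's theorem \cite{Hak} after twisting by the sign character.
In general \eqref{eq:order} is false \cite{AK}. Alon \cite{Alon} has shown that it
holds up to a factor of $n^3$, and conjectures that a factor of $3/2$ is enough.

In this paper we settle the ordering problem for all {\it convex} couplings, by which
we mean that
\begin{equation}\label{eq:convex}
c_{ab}:=J_{ab}-J_{a-1,b}-J_{a,b+1}+J_{a-1,b+1}\geq0\qquad\text{for all }a<b.
\end{equation}
Here a coupling with an index outside the chain is taken to be zero. Power laws,
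exponentials, nearest-neighbour couplings and hierarchical couplings are all convex
(Example \ref{exa:convex}).

The argument uses products of the positive roots $x_i-x_j$, $i<j$. The difficulty with
long-range couplings is that a transposition can turn one positive root into the
negative of another. For instance,
$$
(1\,3)(x_1-x_2)=-(x_2-x_3),
$$
and such signs obstruct the Perron--Frobenius theorem. However,
$$
\bigl((1\,3)+(2\,3)\bigr)(x_1-x_2)=x_1-x_2,
$$
so the unwanted term disappears if all the transpositions of $\{1,2,3\}$ are applied
together. Condition \eqref{eq:convex} says exactly that the transpositions in
$\Delta_J$ can be grouped into intervals in this way. We turn this cancellation into
an operator inequality, which is an equality on two-row modules.

Applying the Perron--Frobenius theorem to a module induced from a sign character is
the idea behind the pouring principle \cite{LM1,Hak}; the new step is
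Proposition \ref{prop:key}. The proofs in \cite{NSS,NS1} take a different route. They
use the Temperley--Lieb basis to show that adding a site to the chain cannot increase
$\lambda(\Delta_J,(n-k,k))$. That statement is false for long-range couplings: when
all $J_{ij}=1$, this eigenvalue is $k(n-k+1)$.

Sections \ref{sec:specht} and \ref{sec:comp} set up the comparison argument, and
Section \ref{sec:main} contains its consequences. Theorem \ref{thm:dom} proves
\eqref{eq:order} for convex $J$, two-row $\sigma$ and arbitrary
$\tau\trianglelefteq\sigma$. It also proves the corresponding inequality for all
$\sigma$ in the case of block shuffles on intervals, which gives a case of a
conjecture of Caputo (Corollary \ref{cor:caputo}). Our main result is
Theorem \ref{thm:foel}: every model with connected convex couplings has ferromagnetic
ordering of energy levels. Theorem \ref{thm:cone} shows that the underlying positivity
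property characterizes convex couplings.

\section{Positive Specht polynomials}\label{sec:specht}

Fix $n\geq2$. An {\it interval} is a set $[a,b]=\{a,a+1,\ldots,b\}$ with
$1\leq a<b\leq n$. For $T\subseteq[1,n]$, let $S_T\leq S_n$ be the symmetric group on
$T$, and put
$$
\Delta_T=\sum_{\substack{p,q\in T\\ p<q}}\bigl(1-(p\,q)\bigr),\qquad
\Pi_T=\frac1{|T|!}\sum_{w\in S_T}w.
$$
The element $\Delta_T$ is central in $\R S_T$. On the irreducible $S_T$-module of
shape $\nu$ it acts as the scalar
\begin{equation}\label{eq:content}
\binom{|T|}2-\sum_{(i,j)\in\nu}(j-i),
\end{equation}
where $(i,j)$ is the box in row $i$ and column $j$ \cite{DS}. The other standard facts
about symmetric groups that we need can be found in \cite{Sagan}.

\begin{defn}
Let $\sigma$ be a partition of $n$, with column lengths
$\sigma'_1\geq\cdots\geq\sigma'_m$. Let $Y^\sigma$ be the set of sequences
$y=(C_1,\ldots,C_m)$ of disjoint subsets of $[1,n]$ with $|C_j|=\sigma'_j$. We call
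the $C_j$ the {\it columns} of $y$. The {\it positive Specht polynomial} of $y$ is
$$
f_y=\prod_{j=1}^m\ \prod_{\substack{p,q\in C_j\\ p<q}}(x_p-x_q).
$$
\end{defn}

The group $S_n$ acts transitively on $Y^\sigma$, and it acts on polynomials by
permuting the variables. The span of the $f_y$ is Specht's realization of $V^\sigma$,
and we identify the two. The columns are labelled, so exchanging two columns of the
same length changes $y$ without changing $f_y$.

For $w\in S_n$ we have $wf_y=\varepsilon(w,y)f_{wy}$, where $\varepsilon(w,y)=\pm1$.
If $\sigma=(n-k,k)$, then the $f_y$ are the positive $k$-roots of height zero in the
sense of Green \cite{Green}, and the next lemma follows in that case from
\cite[Lemmas 2.3 and 4.3]{Green}.

\begin{lemma}\label{lem:pos}\
\begin{itemize}
\item[\rm(i)] A linear combination of the $f_y$ with nonnegative coefficients, not all
zero, is nonzero.
\item[\rm(ii)] Let $I$ be an interval and $w\in S_I$. If $w$ fixes pointwise every
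column of $y$ that has two or more points in $I$, then $\varepsilon(w,y)=1$.
\end{itemize}
\end{lemma}

\begin{proof}
Every $f_y$ is positive at a point with $x_1>\cdots>x_n$, which gives (i). In (ii),
$w$ moves at most one point of each column. If it does move one, then that point stays
in $I$ and the rest of the column lies outside $I$. Since $I$ is an interval, $w$ is
increasing on each column.
\end{proof}

\begin{defn}
Let $N^\sigma$ be the real inner product space with orthonormal basis
$\{e_y:y\in Y^\sigma\}$, on which $S_n$ acts by $we_y=\varepsilon(w,y)e_{wy}$. Let
$\pi:N^\sigma\to V^\sigma$ be the homomorphism given by $\pi(e_y)=f_y$.
\end{defn}

The action is orthogonal, so self-adjoint elements of $\R S_n$ act on $N^\sigma$ by
symmetric matrices.

\begin{lemma}\label{lem:young}
The module $V^\tau$ is a summand of $N^\sigma$ if and only if
$\tau\trianglelefteq\sigma$.
\end{lemma}

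\begin{proof}
The stabilizer of $y$ is a Young subgroup of type $\sigma'$, and it acts on $e_y$ by
the sign character. Thus $N^\sigma$ is the permutation module of type $\sigma'$
twisted by sign. By Young's rule, it contains $V^\tau$ exactly when
$\tau'\trianglerighteq\sigma'$, that is, when $\tau\trianglelefteq\sigma$.
\end{proof}

\section{The comparison matrix}\label{sec:comp}

Let $A$ be a real symmetric matrix with nonpositive off-diagonal entries. The
{\it graph} of $A$ joins two distinct indices when the corresponding entry is nonzero.
We use the Perron--Frobenius theorem in the following form: on each connected
component of this graph, the least eigenvalue of $A$ is simple and has an eigenvector
with strictly positive entries.

\begin{defn}\label{def:comp}
Let $H\in\R S_n$ be self-adjoint. A {\it comparison matrix} for $H$ of shape $\sigma$
is a symmetric operator $A$ on $N^\sigma$ such that
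\begin{itemize}
\item[(a)] the off-diagonal entries of $A$ in the basis $\{e_y\}$ are nonpositive;
\item[(b)] $H-A$ is positive semidefinite on $N^\sigma$;
\item[(c)] $\pi A=H\pi$.
\end{itemize}
\end{defn}

All three conditions are preserved by taking nonnegative linear combinations of pairs
$(H,A)$.

\begin{lemma}\label{lem:comp}
Let $A$ be a comparison matrix for $H$ of shape $\sigma$, with least eigenvalue
$\theta$.
\begin{itemize}
\item[\rm(i)] We have $\theta=\lambda(H,\sigma)\leq\lambda(H,\tau)$ for all
$\tau\trianglelefteq\sigma$.
\item[\rm(ii)] If the graph of $A$ is connected, then the inequality is strict for
$\tau\neq\sigma$, and $\theta$ is a simple eigenvalue of $H$ on $V^\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
By (b), every eigenvalue of $H$ on $N^\sigma$ is at least $\theta$. Lemma
\ref{lem:young} then gives $\lambda(H,\tau)\geq\theta$ for all
$\tau\trianglelefteq\sigma$, including $\tau=\sigma$. By (a), there is a nonzero vector
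$\xi$ with nonnegative entries such that $A\xi=\theta\xi$. We have
$H\pi(\xi)=\theta\pi(\xi)$ by (c), and $\pi(\xi)\neq0$ by Lemma \ref{lem:pos} (i).
Hence $\lambda(H,\sigma)=\theta$, proving (i).

If $v\in N^\sigma$ satisfies $Hv=\theta v$, then (b) gives
$\langle v,Av\rangle\leq\theta\langle v,v\rangle$, so $Av=\theta v$. When the graph of
$A$ is connected, the $\theta$-eigenspace of $H$ on $N^\sigma$ therefore has dimension
at most one. The summand $V^\sigma$ accounts for that dimension, which proves (ii).
\end{proof}

\begin{lemma}\label{lem:block}
If $I$ is an interval, then $1-\Pi_I$ is its own comparison matrix for every shape
$\sigma$.
\end{lemma}

\begin{proof}
Only (a) needs proof. If a column of $y$ contains two points $p,q$ of $I$, then
$\Pi_Ie_y=\Pi_I(p\,q)e_y=-\Pi_Ie_y$, so $\Pi_Ie_y=0$. Otherwise, Lemma \ref{lem:pos}
(ii) shows that $\Pi_Ie_y$ is the average of the vectors $e_{wy}$ over $w\in S_I$. All
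the entries of $\Pi_I$ are therefore nonnegative.
\end{proof}

The matrix of $\Delta_I$ does not satisfy (a) in general. For two-row shapes, we
replace the terms that cause the trouble by a scalar.

\begin{defn}\label{def:AI}
Let $\sigma=(n-k,k)$ with $0\leq k\leq n/2$, and let $I$ be an interval. For
$y\in Y^\sigma$, let $r=r_I(y)$ be the number of two-element columns of $y$ that are
contained in $I$, and let $P=P_I(y)$ be the set of the other $|I|-2r$ points of $I$.
Define
\begin{equation}\label{eq:AI}
A_Ie_y=r\,(|I|-r+1)\,e_y+\sum_{\substack{p,q\in P\\ p<q}}\bigl(e_y-e_{(p\,q)y}\bigr).
\end{equation}
\end{defn}

\begin{prop}\label{prop:key}
The operator $A_I$ is a comparison matrix for $\Delta_I$ of shape $\sigma=(n-k,k)$.
Moreover, $\varphi A_I=\Delta_I\varphi$ for every homomorphism
$\varphi:N^\sigma\to V^\tau$ such that $\tau$ has at most two rows.
\end{prop}

\begin{proof}
If $p,q\in P_I(y)$, then $P_I((p\,q)y)=P_I(y)$. It follows that $A_I$ is symmetric,
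and condition (a) is clear. Condition (c) is the case $\varphi=\pi$ of the second
assertion. It remains to prove that $\Delta_I-A_I$ is positive semidefinite and that
$\varphi$ annihilates its image.

For a sequence $u=(u_j)$, let $N_u$ be the span of the $e_y$ with $|C_j\cap I|=u_j$
for all $j$. These subspaces are mutually orthogonal and are stable under $S_I$ and
$A_I$, so we may work on one of them. The numbers $r$ and $|P|$ are constant on $N_u$.
For $j<l$, define an operator $X_{jl}$ on $N_u$ by
$$
X_{jl}\,e_y=\sum_{p\in C_j\cap I}\ \sum_{q\in C_l\cap I}\bigl(1-(p\,q)\bigr)e_y .
$$
A transposition within a column sends $e_y$ to $-e_y$, so we have
$$
\Delta_I=2r+\sum_{j<l}X_{jl}\qquad\text{on }N_u.
$$
The terms with $u_ju_l=0$ vanish. By Lemma \ref{lem:pos} (ii), the terms with
$u_j=u_l=1$ add up to the sum in \eqref{eq:AI}. There remain $r|P|$ terms with
$u_j+u_l=3$ and $\binom r2$ terms with $u_j+u_l=4$. Since
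$$
2r+r|P|+2\binom r2=r(|I|-r+1),
$$
we obtain
\begin{equation}\label{eq:diff}
\Delta_I-A_I=\sum_{\substack{j<l\\ u_j+u_l=3}}(X_{jl}-1)
+\sum_{\substack{j<l\\ u_j+u_l=4}}(X_{jl}-2).
\end{equation}

Fix one pair $j<l$ in \eqref{eq:diff}. Given a basis vector $e_y$ of $N_u$, put
$T=(C_j\cup C_l)\cap I$, and let $U$ be the span of $\{e_{wy}:w\in S_T\}$. The
distinct subspaces $U$ form an orthogonal decomposition of $N_u$, and each is stable
under $X_{jl}$.

If $|T|=3$, then the $S_T$-module $U$ is induced from the sign character of $S_2$, so
$U\cong V^{(2,1)}\oplus V^{(1,1,1)}$. On $U$ we have $X_{jl}-1=\Delta_T-3$. By
\eqref{eq:content}, this acts on the two summands as $0$ and $3$.

If $|T|=4$, then $U$ is induced from the sign character of $S_2\times S_2$, so
$U\cong V^{(2,2)}\oplus V^{(2,1,1)}\oplus V^{(1,1,1,1)}$. On $U$ we have
$X_{jl}-2=\Delta_T-6$, which acts on the three summands as $0$, $2$ and $6$.

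Every term of \eqref{eq:diff} is therefore positive semidefinite. Furthermore, it maps
each $U$ into a sum of irreducible $S_T$-modules with at least three rows. By the
branching rule, no such module occurs in the restriction of $V^\tau$ to $S_T$. Hence
$\varphi$ annihilates the image of every term.
\end{proof}

\begin{exa}\label{exa:four}
Let $n=4$ and $H=\Delta_{[1,3]}+\Delta_{[2,4]}$, and take $\sigma=(3,1)$. Consider the
vectors of $N^\sigma$ whose entry at $y$ is $a$ if $C_1=\{1,4\}$, is $0$ if
$C_1=\{2,3\}$, and is $b$ otherwise. The matrix $A_{[1,3]}+A_{[2,4]}$ acts on these by
$(a,b)\mapsto(4a-4b,\,4b-a)$. Its least eigenvalue is $2$, with eigenvector
$(a,b)=(2,1)$, and $\pi$ sends this vector to a positive multiple of $x_1-x_4$. The
least eigenvalues of $H$ are as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\tau$ & $(4)$ & $(3,1)$ & $(2,2)$ & $(2,1,1)$ & $(1,1,1,1)$\\
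\hline
$\lambda(H,\tau)$ & $0$ & $2$ & $6$ & $6$ & $12$\\
\hline
\end{tabular}
\end{center}
\end{exa}

\section{Main results}\label{sec:main}

We begin by relating condition \eqref{eq:convex} to intervals. For $I=[a,b]$, we write
$c_I$ for $c_{ab}$.

\begin{lemma}\label{lem:convex}
Couplings $J$ on $[1,n]$ are convex if and only if $\Delta_J$ is a nonnegative linear
combination of the $\Delta_I$, where $I$ runs over the intervals. In this case
$\Delta_J=\sum_Ic_I\Delta_I$, and $c_{[1,n]}=J_{1n}$.
\end{lemma}

\begin{proof}
The equation $\Delta_J=\sum_{a<b}\gamma_{ab}\Delta_{[a,b]}$ means that
$J_{ij}=\sum_{a\leq i,\ b\geq j}\gamma_{ab}$ for all $i<j$. This holds for
$\gamma_{ab}=c_{ab}$ because the sum telescopes. Taking differences in $i$ and $j$
shows that there is no other solution.
\end{proof}

\begin{exa}\label{exa:convex}
Let $z_1<\cdots<z_n$ be real numbers, and let $F:(0,\infty)\to[0,\infty)$ be convex and
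nonincreasing. Then the couplings $J_{ij}=F(z_j-z_i)$ are convex. Indeed, if $1<a<b<n$,
then $c_{ab}$ has the form $F(x)-F(x+g)-F(x+h)+F(x+g+h)$ with $g,h>0$. In the other
cases, it has the form $F(x)-F(x+h)$ or $F(x)$. This covers $|i-j|^{-\alpha}$ and
$e^{-\alpha|i-j|}$ for all $\alpha>0$, and in these two cases every $c_{ab}$ is
positive.

By Lemma \ref{lem:convex}, arbitrary nearest-neighbour couplings are convex. So are
hierarchical couplings, in which $\Delta_J$ is a nonnegative combination of elements
$\Delta_T$ for sets $T$ that are pairwise nested or disjoint, once the sites have been
numbered so that these sets are intervals.
\end{exa}

\begin{theorem}\label{thm:dom}
Let
$$
H=\sum_Ic_I\Delta_I+\sum_Id_I(1-\Pi_I),
$$
where $I$ runs over the intervals of $[1,n]$ and $c_I,d_I\geq0$. Let $\sigma$ be a
partition of $n$, and suppose either that $\sigma$ has at most two rows, or that every
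$c_I$ is zero.
\begin{itemize}
\item[\rm(i)] We have $\lambda(H,\sigma)\leq\lambda(H,\tau)$ for all
$\tau\trianglelefteq\sigma$.
\item[\rm(ii)] If $c_I+d_I>0$ for every interval of size two, then the inequality is
strict for $\tau\neq\sigma$, and $\lambda(H,\sigma)$ is a simple eigenvalue of $H$ on
$V^\sigma$.
\end{itemize}
In particular, if $J$ is convex and $k\leq n/2$, then
$\lambda(\Delta_J,(n-k,k))\leq\lambda(\Delta_J,\tau)$ for every $\tau$ with at least
$k$ boxes below the first row.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:block} and Proposition \ref{prop:key}, the operator
$A=\sum c_IA_I+\sum d_I(1-\Pi_I)$ is a comparison matrix for $H$ of shape $\sigma$;
the first sum is omitted if $\sigma$ has more than two rows. Part (i) follows from
Lemma \ref{lem:comp} (i).

Under the hypothesis of (ii), each transposition $(i\ i+1)$ either fixes $y$ or sends
it to a neighbour in the graph of $A$. These transpositions generate $S_n$, which is
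transitive on $Y^\sigma$. The graph is thus connected, and Lemma \ref{lem:comp} (ii)
applies.

The last assertion follows from Lemma \ref{lem:convex}, because $(n-k,k)$ dominates
$\tau$ exactly when $\tau_1\leq n-k$.
\end{proof}

In the {\it block shuffle} on a weighted hypergraph, there is a card at each vertex,
and the cards in each hyperedge $T$ are permuted uniformly at random at rate $d_T$.
Caputo conjectured that this process has the same spectral gap as the motion of a
single card \cite[Conjecture 1.2]{AKP}. The known cases include graphs \cite{CLR},
weights that depend only on $|T|$ \cite{BC}, and the families treated by Alon, Kozma
and Puder \cite{AKP}.

\begin{cor}\label{cor:caputo}
Caputo's conjecture holds, with arbitrary weights, for every hypergraph whose vertices
can be ordered so that all the hyperedges are intervals.
\end{cor}

\begin{proof}
Put $H=\sum_Id_I(1-\Pi_I)$. The gap of the shuffle is the minimum of $\lambda(H,\tau)$
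over $\tau\neq(n)$, and the gap for one card is $\lambda(H,(n-1,1))$. These are equal
by Theorem \ref{thm:dom} (i).
\end{proof}

Example \ref{exa:four} shows that connectedness of $J$ does not make every inequality
in Theorem \ref{thm:dom} strict. It does suffice when both partitions have at most two
rows.

\begin{prop}\label{prop:strict}
Let $J$ be convex, and put $\lambda_k=\lambda(\Delta_J,(n-k,k))$. If
$0\leq k\leq n/2-1$, then
\begin{itemize}
\item[\rm(i)] $\lambda_{k+1}-\lambda_k\geq(n-2k)J_{1n}$;
\item[\rm(ii)] $\lambda_{k+1}>\lambda_k$, provided that $J$ is connected.
\end{itemize}
\end{prop}

\begin{proof}
Put $\sigma=(n-k,k)$ and $\tau=(n-k-1,k+1)$. By \eqref{eq:content}, the element
$\Delta_{[1,n]}$ acts on $V^\sigma$ and $V^\tau$ as $k(n-k+1)$ and $(k+1)(n-k)$, which
differ by $n-2k$. Part (i) follows by applying Theorem \ref{thm:dom} to
$\Delta_J-J_{1n}\Delta_{[1,n]}$.

For (ii), let $A=\sum_Ic_IA_I$, acting on $N^\sigma$. Its least eigenvalue is
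$\lambda_k$ by Lemma \ref{lem:comp}. Call $\{p,q\}$ a {\it bond} if $J_{pq}>0$, or
equivalently, if $p$ and $q$ lie in a common interval $I$ with $c_I>0$.

For $y\in Y^\sigma$, the columns $C_{k+1}=\{p\}$ and $C_{k+2}=\{q\}$ are singletons.
Let $y^*$ be the result of exchanging them, and define
$$
\varphi(e_y)=(x_p-x_q)f_y .
$$
Then $\varphi$ is a homomorphism from $N^\sigma$ to $V^\tau$, and
$\varphi(e_{y^*})=-\varphi(e_y)$. We have $\varphi A=\Delta_J\varphi$ by Proposition
\ref{prop:key}, and the involution $e_y\mapsto e_{y^*}$ commutes with $A$ by
\eqref{eq:AI}.

Let $g$ be a positive Specht polynomial of shape $\tau$, with two-element columns
$D_1,\ldots,D_{k+1}$. We claim that $g=\pm\varphi(e_y)$ for some $y$ that lies in the
same component of the graph of $A$ as $y^*$. Since $J$ is connected, the transpositions
of bonds generate $S_n$. Choose a shortest sequence $t_1,\ldots,t_\ell$ of these
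transpositions, possibly empty, such that $t_\ell\cdots t_1D_i$ is a bond for some $i$.
Choose $y$ so that $C_{k+1}\cup C_{k+2}=D_i$ and so that its two-element columns are
the $D_j$ with $j\neq i$. Then $\varphi(e_y)=\pm g$.

Put $y_s=t_s\cdots t_1y$. If $s<\ell$, then by minimality no column of $y_s$ is a bond,
so $P_I(y_s)=I$ whenever $c_I>0$. It follows from \eqref{eq:AI} that $y_s$ is adjacent
to $y_{s+1}$. Also, $y_\ell$ is adjacent to $y_\ell^*$, because its singleton columns
in positions $k+1$ and $k+2$ together form a bond. Hence
$$
y=y_0,\ y_1,\ \ldots,\ y_\ell,\ y_\ell^*,\ \ldots,\ y_1^*,\ y_0^*=y^*
$$
is a walk in the graph of $A$, which proves the claim.

The component $\Gamma$ containing $y$ is therefore stable under $*$. Let $\xi$ be the
positive eigenvector of $A$ on $\Gamma$, whose eigenvalue is at least $\lambda_k$. By
uniqueness, $\xi$ is fixed by $*$, and so $\varphi(\xi)=0$. All the other eigenvalues
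of $A$ on $\Gamma$ are strictly greater than $\lambda_k$. Expanding $e_y$ in
eigenvectors supported on $\Gamma$ and applying $\varphi$, we find that $g$ is a sum of
eigenvectors of $\Delta_J$ with eigenvalues greater than $\lambda_k$. The polynomials
$g$ span $V^\tau$, so $\lambda_{k+1}>\lambda_k$.
\end{proof}

We can now pass to chains with arbitrary spins.

\begin{theorem}\label{thm:foel}
Let $\Ham$ be the Hamiltonian \eqref{eq:ham}, with any spins $s_1,\ldots,s_L$ and any
connected convex couplings $J$. If the total spins $S$ and $S-1$ both occur, then
$$
E(S)<E(S-1)\qquad\text{and}\qquad E(S-1)-E(S)\geq S\,J_{1L}.
$$
In particular, the chain with $J_{ij}=|i-j|^{-\alpha}$ has ferromagnetic ordering of
energy levels for every length and every $\alpha>0$.
\end{theorem}

\begin{proof}
Put $n=2(s_1+\cdots+s_L)$, and divide $[1,n]$ into consecutive blocks $B_1,\ldots,B_L$
with $|B_i|=2s_i$. Identify $\bigotimes_i\C^{2s_i+1}$ with the subspace $W$ of
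$(\C^2)^{\otimes n}$ fixed by $G=S_{B_1}\times\cdots\times S_{B_L}$, so that $\bS_i$ is
the sum of the spin vectors ${\mathbf s}_p$ of the factors $p\in B_i$. Since $(p\,q)$
acts as $\frac12+2\,{\mathbf s}_p\cdot{\mathbf s}_q$, we have
$$
\sum_{p\in B_i}\sum_{q\in B_j}\bigl(1-(p\,q)\bigr)=2(s_is_j-\bS_i\cdot\bS_j)
\qquad(i\neq j).
$$
For $t>0$, define
$$
H_t=\sum_{1\leq a<b\leq L}c_{ab}\,\Delta_{B_a\cup\cdots\cup B_b}
+t\sum_{i=1}^L\Delta_{B_i}.
$$
By Lemma \ref{lem:convex}, we have $H_t=\Delta_{J'}$ for connected convex couplings
$J'$ on $[1,n]$, with $J'_{1n}=J_{1L}$.

The element $H_t$ commutes with $G$, so it preserves $W$ and $W^\perp$. The operator
$\sum_i\Delta_{B_i}$ is positive semidefinite with kernel $W$. It follows that $H_t$
acts on $W$ as $2\Ham$, and that for sufficiently large $t$, all its eigenvalues on
$W^\perp$ exceed all its eigenvalues on $W$. Fix such a $t$.

Both $W$ and $W^\perp$ are stable under $SU(2)$. By Schur--Weyl duality, the vectors of
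total spin $n/2-k$ in $(\C^2)^{\otimes n}$ form a sum of copies of the complexification
of $V^{(n-k,k)}$. Thus, whenever this total spin occurs in $W$, we have
$$
2E(n/2-k)=\lambda(H_t,(n-k,k)).
$$
Both inequalities now follow from Proposition \ref{prop:strict} with $n-2k=2S$, and the
last assertion follows from Example \ref{exa:convex}.
\end{proof}

We end by showing that convexity is exactly what the positivity argument requires. Let
$\K_k\subset V^{(n-k,k)}$ be the cone of nonnegative linear combinations of positive
Specht polynomials.

\begin{theorem}\label{thm:cone}
For $n\geq4$ and nonnegative couplings $J$ on $[1,n]$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $J$ is convex;
\item[\rm(ii)] $e^{-t\Delta_J}$ maps $\K_k$ into itself for all $t\geq0$ and all
$k\leq n/2$;
\item[\rm(iii)] $e^{-t\Delta_J}$ maps $\K_1$ and $\K_2$ into themselves for all
$t\geq0$.
\end{itemize}
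\end{theorem}

\begin{proof}
If (i) holds, then $A=\sum_Ic_IA_I$ is a comparison matrix for $\Delta_J$. The matrix
$e^{-tA}$ has nonnegative entries and $e^{-t\Delta_J}\pi=\pi e^{-tA}$, which gives
(ii). Clearly (ii) implies (iii).

Assume (iii). Let $\ell_m$ denote evaluation at the point whose first $m$ coordinates
are $1$ and whose other coordinates are $0$; it is nonnegative on each $\K_k$. If $f$
lies in $\K_1$ or $\K_2$ and $\ell_m(f)=0$, then differentiating
$\ell_m(e^{-t\Delta_J}f)$ at $t=0$ gives
\begin{equation}\label{eq:test}
\sum_{p<q}J_{pq}\,\ell_m\bigl((p\,q)f\bigr)\geq0 .
\end{equation}
For $1<a<b<n$, take $m=a$ and $f=(x_{a-1}-x_a)(x_b-x_{b+1})$. The nonzero terms of
\eqref{eq:test} have $p\in\{a-1,a\}$ and $q\in\{b,b+1\}$, and their sum is $c_{ab}$.
For $1=a<b<n$, take $m=1$ and $f=x_b-x_{b+1}$; the sum is $J_{1b}-J_{1,b+1}=c_{1b}$.
For $1<a<b=n$, take $m=n-1$ and $f=x_{a-1}-x_a$; the sum is
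$J_{an}-J_{a-1,n}=c_{an}$. Since also $c_{1n}=J_{1n}\geq0$, this proves (i).
\end{proof}

\section{Concluding remarks}

\subsection{Rings}

The inequalities in \eqref{eq:convex} that involve the ends of the chain cannot be
omitted. The nearest-neighbour ring with six sites satisfies all of \eqref{eq:convex}
except for $c_{15}\geq0$ and $c_{26}\geq0$, and it has $E(0)<E(1)$ \cite{SST}.

One part of Theorem \ref{thm:dom} does extend to rings. Let $n=2m$ and
$\sigma=(m,m)$, and let $I$ be a set of cyclically consecutive sites. For
$p,q\in P_I(y)$, the transposition $(p\,q)$ reverses the order of either two columns of
$y$ or none, so that $\varepsilon((p\,q),y)=1$. This is the only property of intervals
used in Proposition \ref{prop:key}. Consequently, if $H$ is a nonnegative combination
of the $\Delta_I$ for such sets $I$, then $\lambda(H,(m,m))\leq\lambda(H,\tau)$ whenever
$\tau_1\leq m$.

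\subsection{More than two rows}

We have not proved \eqref{eq:order} for general convex couplings when $\sigma$ has
three or more rows. A column can then have two points inside an interval and another
point outside it, and the cancellation used in Proposition \ref{prop:key} no longer
takes place. An extension to all $\sigma$ would be of interest, because after a twist
by sign, the two-column case would give the weak form of the Lieb--Mattis ordering for
frustrated long-range antiferromagnetic chains of spin $\frac12$.

\subsection{Other couplings}

Theorem \ref{thm:cone} marks the limit of the method, but it does not say that
convexity is necessary for the ordering itself. We do not know whether the ordering
holds for all open chains whose couplings are merely a decreasing function of distance,
or for all weighted trees.

\end{document}
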